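\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bone}{\mathbf{1}_M}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{main-theorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{operation}{Operation}
\newtheorem{construction}{Construction}
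\newtheorem*{motivating-example}{Motivating Example}
\newtheorem*{notation}{Notation}
\newtheorem*{term}{Terminology}

\begin{document}

\title{Computing Real Numbers with Population Protocols\\ That Show Only Their Output Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Huls proved that large-population protocols compute the same numbers in $[0,1]$ as bounded general-purpose analog computers (GPACs), and asked how weak a model can be and still do so. In their protocols an agent reads the entire state of its partner, and the answer depends on the exact initial proportions. In the weak model they point to, the urn of Albenque and Gerin, agents are just black or white and every computed number is algebraic.

In this paper, we show that the two colors suffice once agents have a finite private memory. In a \emph{passive} protocol, each agent is a finite probabilistic automaton that observes only the color of one random agent at a time. The number computed is the limiting fraction of black agents, so nothing is communicated except the output. We prove that passive protocols compute \emph{every} GPAC-computable number in $[0,1]$. They do so from an open set of initial configurations and in the presence of decaying noise. As a consequence, in a population that grows from $N$ agents, a single random run converges to exactly the target number, say $\pi/4$, with probability $1-O(1/N)$.
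\end{abstract}

\section{Introduction}\label{sec:introduction}

\subsection{GPAC/LPP Computable Numbers}
A general-purpose analog computer (GPAC) is a system of polynomial differential equations with rational coefficients and initial values. It computes a number $\nu$ if its solution is bounded and one component tends to $\nu$. The same numbers are computed by chemical reaction networks (CRNs) under mass-action kinetics \cite{HKL19,HH22}, and they include all polynomial-time computable reals \cite{BGP17,CH26a}.

Bournez, Fraigniaud, and Koegler \cite{BFK12} posed the corresponding question for population protocols. In a large-population protocol (LPP), finite-state agents meet in random pairs, and the output is the limiting proportion of agents in a set of marked states. When the associated differential equation has finitely many equilibria, the outputs are algebraic. Huang and Huls \cite{HH22} allowed a continuum of equilibria and obtained all GPAC-computable numbers in $[0,1]$.

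The first question they leave open is which \emph{minimal} model has this power. They name two models that fall short. Unimolecular protocols, whose agents learn nothing from each other, compute only rationals. The urn of Albenque and Gerin \cite{AG12}, whose agents have no state besides their color, computes only some of the algebraic numbers. Huang and Huls also leave the stability and the stochastic behavior of their protocols for future work.

\subsection{Passive Communication}
We give the agents of the urn a finite private memory, and let them observe just one color at a time. Marked states are black and all others are white. An agent cannot send any signal without changing its own output. In distributed computing this restriction is known as \emph{passive communication} \cite{KV22}.

\begin{motivating-example}
There are three states: permanently black, permanently white, and undecided. Undecided agents look white, and they permanently adopt the first color they see. If $y$ is the black fraction and $u$ the undecided fraction, then
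\[
 u'=-u,\qquad y'=yu .
\]
From $y(0)=u(0)=\frac12$ we get $y(t)\to\frac12\sqrt e$, a transcendental number.
\end{motivating-example}

The example is a short transient: all activity dies out exponentially, and any error in the initial proportions stays in the answer. Running an arbitrary GPAC is a different matter. Its many variables may move forever, and they must all be coordinated through the single number $y(t)$. But $y(t)$ is also the answer, so it has to converge. The only channel of communication must fall silent while the computation goes on.

\subsection{Computing with a Vanishing Signal}
We show that this is possible. Call a computation \emph{robust} if it succeeds from an open set of initial configurations, even when a small forcing term of order $t^{-2}$ is added to the equations (Definition~\ref{def:compute}).

\begin{main-theorem}
For $\nu\in[0,1]$ the following are equivalent.
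\begin{enumerate}
\item[(i)] $\nu$ is GPAC-computable.
\item[(ii)] $\nu$ is computed by a passive protocol.
\item[(iii)] $\nu$ is robustly computed by a passive protocol.
\end{enumerate}
\end{main-theorem}

Passive protocols form a subclass of the probabilistic LPPs of \cite{BFK12,HH22}. Measured by what agents see of each other, they are the minimal model: with one color instead of two, only rationals remain. Part (iii) adds that the number is determined by the rules, and needs no exact initial values. It also has a stochastic consequence. The LPP definition takes two limits, first in the population size and then in time, and controlling both at once is a known difficulty \cite{CH26b}. For a growing population, our protocols converge to $\nu$ along a single run with probability arbitrarily close to one (Corollary~\ref{cor:growing}).

The proof stores the variables of the GPAC in the amplitudes of small oscillations of $y(t)$, each at its own frequency. These amplitudes decay, but their ratios keep computing. The private memories of the agents recover the amplitudes from the history of $y$, and the colors feed the next step of the computation back into $y$. The recovery is exact only up to a high power of the amplitude, so we first make the GPAC immune to errors of that size.

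One obstacle lies far from the trajectory. If a rational identity holds at a transcendental $\nu$, it holds identically, hence also in an all-white or all-black population. There the positivity of probabilities can rule out the oscillations we need. Lemma~\ref{lem:forget} shows that it does rule them out for agents who eventually forget their past. We get around this with memory cells that advance only on seeing one particular color.

\subsubsection*{Related work:}
The closest results are those of \cite{HH22} and \cite{AG12}. Passive communication has mainly been studied for spreading one bit from a source \cite{KV22,DV24}. Amir et al.\ \cite{AADES20} separate the internal state of an agent from its message. They prove that one-bit messages give universal computation when the internal state is unbounded. Here the state set is finite and the visible bit must be the output.

Several of our tools have earlier sources. Alternating the phases of an analog computation with a clock goes back to Branicky \cite{Bra95}, and resetting and sampling are used in \cite{BGP17}. Realizing a finite jet of a vector field through one scalar feedback is familiar from delay equations \cite{FM95,CL05}, where no positivity constraint arises. Turning a biased coin into a polynomial or rational function of its bias is the idea behind Bernoulli factories \cite{KO94,MP05}. The martingale argument for growing populations is standard for urns \cite{Pem07}.

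Section~\ref{sec:preliminaries} defines the model and proves some limitations. Section~\ref{sec:translation} proves the Main Theorem in five stages and derives its corollaries. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{GPACs, Passive Protocols, and Their ODEs}

\begin{definition}[GPAC-computable Numbers]\label{def:gpac}
A real number $\nu$ is \emph{GPAC-computable} if there are a vector $\bp$ of polynomials with rational coefficients and a rational vector $\bzeta_0$ such that the solution of
\[
 \bzeta'=\bp(\bzeta),\qquad \bzeta(0)=\bzeta_0
\]
is bounded on $[0,\infty)$ and $\zeta_1(t)\to\nu$.
\end{definition}

Dropping boundedness does not change this class \cite{CH26a}.

\begin{definition}[Passive Protocols]
A \emph{passive protocol} consists of a finite state set $Q$, a set $M\subseteq Q$ of \emph{black} states, and two rational stochastic matrices $T_0,T_1$ indexed by $Q$. States outside $M$ are \emph{white}. At rate one, each agent observes the color of a uniformly random agent. It then updates its own state according to $T_1$ if that color is black, and according to $T_0$ if it is white. The observed agent does not change.
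\end{definition}

This is a probabilistic LPP in the sense of \cite{BFK12,HH22}. Write $\bx$ for the row vector of proportions and $\bone$ for the indicator column of $M$. The balance equation, which describes the limit of large populations \cite{Kur72}, is
\begin{equation}\label{eq:balance}
 \bx'=\bx\,G(y),\qquad y=\bx\bone,\qquad G(y)=(1-y)T_0+yT_1-I .
\end{equation}

\begin{term}[Hurwitz Maps]
A linear map is \emph{Hurwitz} if all its eigenvalues have negative real part. Such a map $A$ satisfies $\langle v,Av\rangle\le-\kappa|v|^2$ for a suitable inner product and some $\kappa>0$. If a Markov rate matrix has exactly one closed class, then it has a unique stationary distribution, and it is Hurwitz on the row vectors with sum zero.
\end{term}

\subsection{Numbers Computed by Passive Protocols}

\begin{definition}\label{def:compute}
A passive protocol \emph{computes} $\nu$ if $y(t)\to\nu$ for some solution of \eqref{eq:balance} that starts from a rational distribution.

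It \emph{robustly computes} $\nu$ if there are a nonempty open set $\mathcal U$ of distributions on $Q$ and a $\delta>0$ with the following property. Let $\bff(t)$ be measurable, with entries summing to zero and $|\bff(t)|\le\delta(1+t)^{-2}$. Then every solution of
\begin{equation}\label{eq:forced}
 \bx'=\bx\,G(y)+\bff(t),\qquad y=\bx\bone,\qquad \bx(0)\in\mathcal U
\end{equation}
exists for all $t\geq0$ and satisfies $y(t)\to\nu$.
\end{definition}

Neither notion is affected by multiplying time by a constant.

\subsection{Basic Results}
The results of this subsection are not used in the proof of the Main Theorem. They show which features of the model are needed.

\subsubsection{Observation and Memory Are Both Necessary}
\begin{observation}
A passive protocol with $T_0=T_1$ computes only rationals. One with two states computes only numbers of degree at most two.
\end{observation}
\begin{proof}
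In the first case $G$ is constant, and $\lim_{t\to\infty}e^{tG}$ is the projection onto the kernel of $G$ along its image, a rational matrix. In the second case $y'$ is a rational polynomial in $y$ of degree at most two. Either $y$ is constant or its limit is a root of this nonzero polynomial.
\end{proof}

\subsubsection{Forgetful Agents Only Have Fast Transients}
Call a protocol \emph{forgetful} if $G(0)$ has exactly one closed class. This covers agents that remember only their last $k$ observations, and agents that reset with positive probability at every step.

\begin{lemma}\label{lem:forget}
If a forgetful protocol computes a transcendental number $\nu$, then $y(t)\to\nu$ exponentially fast.
\end{lemma}
\begin{proof}
For $s\in[0,1)$, every transition of $G(0)$ is also a transition of $G(s)$. So $G(s)$ has one closed class, and its stationary distribution $\pi(s)$ is a rational function over $\Q$ without poles in $[0,1)$. From $y\to\nu$ we get $\bx\to\pi(\nu)$, hence $\pi(\nu)\bone=\nu$. Since $\nu$ is transcendental, $\pi(s)\bone=s$ identically. Thus $\pi$ is a curve of equilibria of \eqref{eq:balance}.

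On zero-sum vectors, the Jacobian at $\pi(s)$ is $\bd\mapsto\bd G(s)+(\bd\bone)\,\pi(s)(T_1-T_0)$. It annihilates $\pi'(s)\ne0$, so its characteristic polynomial has the form $\lambda\chi_s(\lambda)$. At $s=0$ this is the characteristic polynomial of the Hurwitz map $G(0)$ times $1-\hat k(\lambda)$, where $\hat k$ is the Laplace transform of
\[
 k(t)=\pi(0)(T_1-T_0)e^{tG(0)}\bone=\pi(0)T_1e^{tG(0)}\bone\ \geq 0 .
\]
The second equality uses $\pi(0)G(0)=0$ and $\pi(0)\bone=0$. As $\hat k(0)=1$, the function $k$ is a probability density. Therefore $\hat k'(0)<0$, and $|\hat k(\lambda)|<1$ whenever $\operatorname{Re}\lambda\geq0$ and $\lambda\neq0$. It follows that all roots of $\chi_0$ have negative real part.

The resultant of $\chi_s(\lambda)$ and $\chi_s(-\lambda)$ is a rational function of $s$ over $\Q$. It is nonzero at $0$, hence at $\nu$. So $\chi_\nu$ has no root on the imaginary axis, and the curve of equilibria is normally hyperbolic at $\pi(\nu)$. A solution converging to such an equilibrium lies on its stable manifold and converges exponentially \cite{Aul84}.
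\end{proof}

Thus any transcendental number computed by forgetful agents is real-time computable in the sense of \cite{HKL19}, and the linearization at the limit has no undamped oscillations. Our protocols will not be forgetful.

\section{Translating Bounded GPACs into Passive Protocols}\label{sec:translation}

\subsection{Construction Overview}
The work lies in the implication from (i) to (iii). The numbers $0$ and $1$ are computed by one-state protocols. So we fix $\nu\in(0,1)$ and a GPAC $(\bp,\bzeta_0)$ that computes it. The construction has five stages.
\begin{itemize}
\item Stage 1: a GPAC that restarts itself and tolerates decaying errors.
\item Stage 2: a system of vanishing oscillations that carries this GPAC.
\item Stage 3: finite memories that recover the oscillations from one signal.
\item Stage 4: a stable feedback law that produces this signal.
\item Stage 5: a passive protocol that implements the feedback law.
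\end{itemize}

\subsection{Basic Operations}
A \emph{register} is a finite state set with two rational rate matrices $G_0,G_1$. Driven by a signal $y(t)\in[0,1]$, its distribution evolves under the rate matrix $(1-y)G_0+yG_1$.

\begin{operation}[Coloring]\label{op:color}
A register with a chosen set of black states is a passive protocol. Indeed, $T_c=I+G_c/k$ is stochastic for a large integer $k$, and dividing by $k$ only changes the unit of time.
\end{operation}

\begin{operation}[Juxtaposition]\label{op:product}
Several registers form one register on the product of their state sets: each transition changes one component, at that component's own rate. By the product rule for derivatives, components that start independent remain independent under any given signal $y(t)$. If every component is irreducible at some constant value of $y$, so is the product.
\end{operation}

\begin{operation}[Bernstein Form]\label{op:bernstein}
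For large $l$, a polynomial $\varphi\in\Q[g_1,\dots,g_n]$ can be written as
\[
 \varphi=\sum_{\mathbf j\in\{0,\dots,l\}^n}\varphi_{\mathbf j}\prod_{i=1}^n\binom l{j_i}g_i^{j_i}(1-g_i)^{l-j_i}
\]
with rational $\varphi_{\mathbf j}=\varphi(\mathbf j/l)+O(1/l)$. This follows from the case of a power $g^k$, whose $j$-th coefficient is $\binom jk/\binom lk$. Hence strict constant bounds on $\varphi$ over $[0,1]^n$ also hold for the coefficients when $l$ is large.
\end{operation}

\subsection{Stage 1: Conversion to a Restarting GPAC}
In this stage time is called $\tau$, and a dot denotes $d/d\tau$.

\begin{theorem}\label{thm:restart}
There are polynomials $\Phi_0,\dots,\Phi_m\in\Q[s,U_1,\dots,U_m]$ and a constant $R$ with the following property. For every $\eps>0$ there are arbitrarily large times $\tau_0$, each with a point $U^0\in[1,R]^m$, such that every solution of
\begin{equation}\label{eq:machine}
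 \dot s=\Phi_0+f_0(\tau),\qquad \dot U_j=\Phi_j+f_j(\tau),\qquad |f_j(\tau)|\le e^{-4\tau}\quad(0\le j\le m)
\end{equation}
with $s(\tau_0)=\nu$ and $U(\tau_0)=U^0$ satisfies $|s-\nu|\le\eps$ and $1\le U_j\le R$ as long as it is defined. If it is defined for all $\tau\geq\tau_0$, then $s\to\nu$.
\end{theorem}

The errors $f_j$ push $s$ off its initial value, so the content of the theorem is that $s$ comes back. In Stage 5 this tolerance will give an open set of initial conditions, which contains rational points.

\begin{proof}
Let $B$ be a positive integer with $|\bzeta(t)|\le B$ for all $t$. Let $L\geq1$ be a Lipschitz constant for $\bp$ on the ball of radius $B+2$, and choose a rational $\mu$ with $0<\mu\le e^{-2\pi}/(40L)$. The system has a clock $(h,c_1,c_2)$, three gates $\theta_j$, a working copy $\bz$ of the GPAC, and the output $s$:
\begin{align*}
 \dot h&=-h^2, & \dot\theta_1&=\theta_1(1-\theta_1)(c_1-c_2-\tfrac45), & \dot\bz&=\theta_1(\bzeta_0-\bz)+\mu\theta_2\,\bp(\bz),\\
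 \dot c_1&=-hc_2, & \dot\theta_2&=\theta_2(1-\theta_2)(c_1+c_2-\tfrac45), & \dot s&=\theta_3(z_1-s).\\
 \dot c_2&=hc_1, & \dot\theta_3&=\theta_3(1-\theta_3)(c_2-c_1-\tfrac45),
\end{align*}
Put $\psi_1=\cos-\frac45$, $\psi_2=\sin-\frac45$, $\psi_3=-\cos-\frac45$, and $\lambda_j=\log\frac{\theta_j}{1-\theta_j}$. Without errors, the clock and gates have the solution
\[
 h=1/\tau,\qquad c_1+ic_2=e^{i\log\tau},\qquad \lambda_j=\tau\,\psi_j(\log\tau).
\]
Start from these values at $\tau_0=e^{2\pi k-\pi/4}$ for a large integer $k$, with $\bz=\bzeta_0$ and $s=\nu$. Now add errors as in \eqref{eq:machine}. Below, $o(1)$ tends to zero as $\tau_0\to\infty$, uniformly in $\tau\geq\tau_0$ and in the errors.

\emph{The clock.} While $h\geq1/(2\tau)$, the derivative of $1/h$ is $1+O(\tau^2e^{-4\tau})$. So $1/h=\tau+o(1)$, the proviso never fails, and $h=1/\tau+o(1)\tau^{-2}$. The variable $c=c_1+ic_2$ obeys $\dot c=ihc+O(e^{-4\tau})$, which gives $c=e^{i\log\tau}+o(1)$. Hence
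\[
 \dot\lambda_j=(\psi_j+\psi_j')(\log\tau)+o(1)+O(e^{|\lambda_j|-4\tau}).
\]
While $|\lambda_j|\le2\tau$ the last term is $o(1)$, and so $\lambda_j=\tau(\psi_j(\log\tau)+o(1))$. Since $|\psi_j|\le\frac95$, this proviso never fails either.

\emph{The gates.} Divide time into cycles $[T,e^{2\pi}T]$, starting with $T=\tau_0$. Phases $1$, $2$, and $3$ of a cycle are the periods in which $\log\tau$ lies, modulo $2\pi$, in
\[
 [-\tfrac\pi4,\tfrac\pi4],\qquad[\tfrac\pi4,\tfrac{3\pi}4],\qquad[\tfrac{3\pi}4,\tfrac{7\pi}4].
\]
Outside phase $j$ we have $\psi_j<-0.09$. Inside it, $\psi_j>0.06$ on an arc of length $\pi/3$, which lasts longer than $T$. So for large $\tau_0$,
\begin{equation}\label{eq:gates}
 0<\theta_j<1,\qquad \theta_j\le e^{-\tau/20}\ \text{ outside phase }j,\qquad \int_{\text{phase }j}\theta_j\,d\tau\geq T/2 .
\end{equation}

\emph{One cycle.} Suppose $|\bz(T)|\le B+1$ and $|s(T)-\nu|\le\frac12$. While $|\bz|\le B+2$ and $|s|\le2$, the errors and the terms whose gates are out of phase have total integral $O(e^{-T/20})$ over the cycle. The estimates below show that these two bounds are never reached.

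In phase 1, $\bz$ stays within $O(e^{-T/20})$ of the segment from $\bz(T)$ to $\bzeta_0$. By \eqref{eq:gates}, it ends at $\bzeta_0+O(e^{-T/20})$.

In phase 2, compare $\bz$ with $\bzeta(\mu\int\theta_2)$, where the integral runs from the start of the phase. By Gr\"onwall's inequality their distance is
\[
 O\big(e^{-T/20}\exp(L\mu e^{2\pi}T)\big)=O(e^{-T/40}).
\]
At the end of the phase, $\mu\int\theta_2\geq\mu T/2$.

In phase 3, $\bz$ moves by only $O(e^{-T/20})$. It therefore ends the cycle with $|\bz|\le B+1$, and throughout this phase
\[
 z_1=\nu+O(\eps_T),\qquad\text{where }\ \eps_T=e^{-T/40}+\sup_{t\geq\mu T/2}|\zeta_1(t)-\nu| .
\]
The output $s$ moves by $O(e^{-T/20})$ in the first two phases and relaxes toward $z_1$ in the third. Hence $|s-\nu|\le|s(T)-\nu|+O(\eps_T)$ during the cycle, and $|s-\nu|=O(\eps_T)$ at its end.

Since $\eps_T\to0$ as $T\to\infty$, induction over the cycles gives $\sup|s-\nu|=o(1)$ and $s\to\nu$. All variables other than $s$ have absolute value at most $B+2$. Add $B+3$ to each of them, call the results $U_1,\dots,U_m$, and take $R=2B+5$.
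\end{proof}

\subsection{Stage 2: Conversion to Vanishing Oscillations}

\begin{construction}\label{con:osc}
Take oscillators $(u_j,v_j)$ for $0\le j\le m$. Let $\xi$ be the vector of all their coordinates, and put $r_j=u_j^2+v_j^2$. We represent $U_j$ by the ratio $r_j/r_0$. Choose an integer $D\geq\max(6,\,m+\max_j\deg\Phi_j)$, and set
\[
 H=r_0^D\,U_1\cdots U_m,\qquad k_0=-H,\qquad k_j=-H+H\Phi_j/U_j\quad(1\le j\le m).
\]
By the choice of $D$, the functions $k_j$ and $H\Phi_0$ are polynomials in $s,r_0,\dots,r_m$, homogeneous of degree $D$ in the $r_j$. Define a polynomial vector field $W$ on the $(s,\xi)$-space by
\[
 Ws=H\Phi_0,\qquad Wu_j=-(j+1)v_j+\tfrac12k_ju_j,\qquad Wv_j=(j+1)u_j+\tfrac12k_jv_j .
\]
Then $Wr_j=k_jr_j$, and consequently
\begin{equation}\label{eq:W}
 Wr_0=-Hr_0,\qquad WU_j=H\Phi_j .
\end{equation}
Finally, put
\[
 \ell=u_0+\dots+u_m,\qquad \bar a=s+\ell,\qquad \rho=\bar a(1-\bar a),\qquad X=\rho W,
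\]
and let $K=2D+12$ and $\omega=r_0^{K/2}$.
\end{construction}

The factor $\rho$ only changes the speed near $(\nu,0)$. Its purpose is to stop the oscillators at $s=0$ and $s=1$, which will be essential in Stage 3. The next theorem says that the terms of order $K$ and higher in $\xi$ do not affect the answer.

\begin{theorem}\label{thm:osc}
Let $R'=(1+mR)^{K/2}$. For all $C,\eps>0$ there are an initial point and a constant $c>0$ such that every solution of
\[
 (s,\xi)'=X(s,\xi)+\bff(t),\qquad|\bff|\le C|\xi|^K,
\]
from this point satisfies, as long as it is defined,
\begin{equation}\label{eq:osc}
 |s-\nu|+|\xi|\le\eps,\qquad \omega\le|\xi|^K\le R'\omega,\qquad|\omega'|\le\eps\omega,\qquad\omega\geq c(1+t)^{-2}.
\end{equation}
If it is defined for all $t\geq0$, then $(s,\xi)\to(\nu,0)$.
\end{theorem}
\begin{proof}
We may assume that $\eps$ is small. Apply Theorem~\ref{thm:restart} with $\eps/2$ and a large $\tau_0$. Start from a point with $s=\nu$, $r_0=e^{-\tau_0}$, and $r_j=U_j^0e^{-\tau_0}$. Consider the solution while it stays in the region
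\[
 |s-\nu|\le\eps,\qquad \tfrac12\le U_j\le2R,\qquad 0<r_0\le2e^{-\tau_0}.
\]
There $\rho\asymp1$, $H\asymp r_0^D$, and $|\bff|=O(r_0^{D+6})$, with constants independent of $\tau_0$. Put $\tau=-\log r_0$. By \eqref{eq:W},
\[
 \tau'=\rho H+O(r_0^{D+5}),\qquad s'=\rho H\Phi_0+O(r_0^{D+5}),\qquad U_j'=\rho H\Phi_j+O(r_0^{D+5}).
\]
So $\tau'\asymp r_0^D$ is positive and bounded, and we can use $\tau$ as time. The result is \eqref{eq:machine} with errors $O(e^{-5\tau})$, which are at most $e^{-4\tau}$ for large $\tau_0$. By Theorem~\ref{thm:restart}, the solution never reaches the boundary of the region.

The first two bounds in \eqref{eq:osc} follow from $r_0\le|\xi|^2\le(1+mR)r_0$ and $r_0\le e^{-\tau_0}$. The third follows from $\omega'=-(D+6)\tau'\omega$. Next,
\begin{equation}\label{eq:decay}
 (r_0^{-D})'=D\,r_0^{-D}\tau'\asymp1 .
\end{equation}
Since $\omega=r_0^{D+6}\geq r_0^{2D}$, this gives the fourth bound. It also shows that $\tau\to\infty$ as $t\to\infty$. Then $\xi\to0$, and $s\to\nu$ by Theorem~\ref{thm:restart}.
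\end{proof}

\subsection{Stage 3: Recovering the Oscillations from One Signal}
The signal we want the population to produce is
\begin{equation}\label{eq:ybar}
 \bar y=\bar a+X\bar a=\bar a+\bar a(1-\bar a)\bar J,\qquad\text{where }\bar J=W\bar a .
\end{equation}
Both $\bar y$ and $\bar J$ are polynomials in $(s,\xi)$. We now build registers whose response to this signal determines $(s,\xi)$.

\begin{construction}[Echo Registers]
An \emph{echo register} consists of a bit $a$ and two finite chains of bits, $b_1,b_2,\dots$ and $w_1,w_2,\dots$. Put $b_0=w_0=a$. Each bit is updated at rate one, using one observation. The bit $a$ stores the observed color. The bit $b_k$ copies $b_{k-1}$ if the color is black, and $w_k$ copies $w_{k-1}$ if it is white. We use the same letters for the means of the bits. These satisfy
\begin{equation}\label{eq:echo}
 a'=y-a,\qquad b_k'=y(b_{k-1}-b_k),\qquad w_k'=(1-y)(w_{k-1}-w_k).
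\end{equation}
The register is irreducible for $0<y<1$, because any pattern can be written into the chains starting from their far ends.
\end{construction}

\begin{construction}[Dividers]
Let $q\in\Q[s]$ be positive on $[0,1]$, and choose a rational $c$ with $0<c<\min_{[0,1]}q$. By Operation~\ref{op:bernstein}, $q-c$ has positive Bernstein coefficients $\beta_0,\dots,\beta_l$ for some $l\geq1$. The \emph{divider} for $q$ holds a flag. It reads observations at rate one, in blocks of $l$, and counts the black ones. At the end of a block with $j$ black observations, it raises the flag with probability $\lambda c$, lowers it with probability $\lambda\beta_j$, and otherwise leaves it alone. Here $\lambda>0$ is a rational small enough that $\lambda(c+\beta_j)\le1$ for all $j$.

For a constant signal $y=s\in[0,1]$, the divider has exactly one closed class, and it is irreducible if $0<s<1$. In each block the flag is raised with probability $\lambda c$ and lowered with probability $\lambda(q(s)-c)$. So it is up with stationary probability $c/q(s)$.
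\end{construction}

A \emph{bank} is the juxtaposition of one echo register and finitely many dividers. Its \emph{mean vector} $\bg\in[0,1]^n$ lists the means of the echo bits and, for each divider, the probabilities of all its states but one. Each $g_i$ is thus the probability of an event about the state of the bank. The mean vector obeys a closed equation
\[
 \bg'=F(\bg,y),
\]
where $F$ has rational coefficients and is affine in each of its two arguments. For $0<y<1$ the matrix $\partial_{\bg}F$ is Hurwitz: the echo block is triangular with negative diagonal, and each divider has one closed class.

\begin{notation}[Formal Series]
Let $\cO$ be the ring of rational functions in $\Q(s)$ with no pole in $[0,1]$. Let $\cR=\cO[[\xi]]$ be the ring of formal power series in $\xi$ over $\cO$, and let $\fm$ be the ideal generated by the coordinates of $\xi$. Let $\Lambda$ be the linear part of $W$, so that $\Lambda s=0$, $\Lambda u_j=-(j+1)v_j$, and $\Lambda v_j=(j+1)u_j$.
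\end{notation}

We have $Ws\in\fm^2$ and $\bar J\in\fm$. The derivation $W$ preserves each power $\fm^j$, and it acts on the free $\cO$-module $\fm^j/\fm^{j+1}$ as $\Lambda$, whose eigenvalues are purely imaginary. We will use the following fact: if an additive map preserves the filtration by powers of $\fm$ and is bijective on each quotient, then it is bijective. Indeed, one can solve for a preimage degree by degree.

\begin{theorem}\label{thm:decode}
There are a bank, a vector $\bar\bg\in\cR^n$ whose $a$-component is $\bar a$, and polynomials $S$ and $\Xi=(\Xi_i)$ over $\Q$ such that
\begin{equation}\label{eq:response}
 X\bar\bg=F(\bar\bg,\bar y),\qquad S(\bar\bg)\equiv s,\qquad\Xi(\bar\bg)\equiv\xi\pmod{\fm^K}.
\end{equation}
The first relation is an exact equality in $\cR^n$.
\end{theorem}
\begin{proof}
We first solve $X\bar\bg=F(\bar\bg,\bar y)$ for each kind of register. The equation for $a$ holds by \eqref{eq:ybar}.

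For the chains, observe that
\[
 \bar y=\bar a\,\big(1+(1-\bar a)\bar J\big),\qquad1-\bar y=(1-\bar a)(1-\bar a\bar J).
\]
The factors involving $\bar J$ are units of $\cR$, and the remaining factors divide $\rho$. Hence \eqref{eq:echo} holds, with $X$ in place of $d/dt$, provided that
\[
 \Big(1+\frac{1-\bar a}{1+(1-\bar a)\bar J}\,W\Big)\bar b_k=\bar b_{k-1},\qquad
 \Big(1+\frac{\bar a}{1-\bar a\bar J}\,W\Big)\bar w_k=\bar w_{k-1}.
\]
On $\fm^j/\fm^{j+1}$ these operators act as $1+(1-s)\Lambda$ and $1+s\Lambda$. Their determinants have no real zeros, so they are invertible over $\cO$. This defines $\bar b_k,\bar w_k\in\cR$ for all $k$, starting from $\bar b_0=\bar w_0=\bar a$. Modulo $\fm^2$,
\begin{equation}\label{eq:linear}
 \bar b_k\equiv s+(1+(1-s)\Lambda)^{-k}\ell,\qquad\bar w_k\equiv s+(1+s\Lambda)^{-k}\ell .
\end{equation}

For a divider, the equation has the form $X\bar\bg-A(\bar y)\bar\bg=\boldsymbol\alpha(\bar y)$, where $A(s)$ is Hurwitz for every $s\in[0,1]$. On the quotients, the operator on the left acts as $s(1-s)\Lambda\otimes I-I\otimes A(s)$. All its eigenvalues have positive real part for $s\in[0,1]$, so it is invertible over $\cO$. Thus there is a solution in $\cR$, and its constant term is the stationary distribution at $s$.

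Let $\mathcal A\subseteq\cR$ be the $\Q$-algebra generated by all these series, for chains of all lengths and for all dividers. We claim that $\mathcal A+\fm^K=\cR$.

Modulo $\fm$, the algebra $\mathcal A$ contains $s$ and every $1/q(s)$ with $q$ positive on $[0,1]$. So it maps onto $\cO$. It follows that the image $\mathcal N$ of $\mathcal A\cap\fm$ in $\fm/\fm^2$ is an $\cO$-submodule.

Write $\Theta=1+(1-s)\Lambda$, acting on $\fm/\fm^2$. By \eqref{eq:linear}, the differences $\bar b_{k-1}-\bar b_k$ show that $(\Theta-1)\Theta^{-k}\ell\in\mathcal N$ for all $k\geq1$. By the Cayley--Hamilton theorem, $\Theta$ is a polynomial in $\Theta^{-1}$ over $\cO$. Therefore
\[
 (\Theta-1)^j\ell=(1-s)^j\Lambda^j\ell\in\mathcal N\qquad\text{for all }j\geq1 .
\]
The white chain gives $s^j\Lambda^j\ell\in\mathcal N$ in the same way. Since $s^j+(1-s)^j$ is a unit of $\cO$, we obtain $\Lambda^j\ell\in\mathcal N$.

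On linear forms, $\Lambda$ has the distinct nonzero eigenvalues $\pm i,\dots,\pm(m+1)i$, and $\ell$ has a nonzero component along each eigenvector. So the forms $\Lambda^j\ell$ with $j\geq1$ span all linear forms, and $\mathcal N=\fm/\fm^2$. Taking products shows that $\mathcal A\cap\fm^j$ maps onto $\fm^j/\fm^{j+1}$ for every $j$. The claim follows by induction on the degree.

In particular, $s$ and the coordinates of $\xi$ are congruent modulo $\fm^K$ to rational polynomials in finitely many of the generators. Take a bank that contains these generators.
\end{proof}

\subsection{Stage 4: Closing the Loop}
Let $\gamma(s,\xi)$ be the truncation of $\bar\bg$ to terms of degree less than $K$ in $\xi$, and put $\bg^*=\gamma(\nu,0)$. This is the stationary mean vector of the bank under the constant signal $\nu$.

\begin{theorem}\label{thm:loop}
There is a polynomial $J\in\Q[\bg]$ with $|J|<1$ on $[0,1]^n$ such that
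\[
 P(\bg)=a+a(1-a)J(\bg)
\]
satisfies $P(\bg^*)=\nu$ and has the following property. For every $\eps>0$ there are a point $\bg^0$ and a $\delta>0$ such that, for every continuous $f$ with $|f(t)|\le\delta(1+t)^{-2}$, the solution of
\begin{equation}\label{eq:loop}
 \bg'=F\big(\bg,P(\bg)+f(t)\big),\qquad\bg(0)=\bg^0,
\end{equation}
stays within $\eps$ of $\bg^*$ as long as $f$ is defined. If $f$ is defined for all $t\geq0$, then $\bg\to\bg^*$.
\end{theorem}
\begin{proof}
\emph{Step 1: An almost invariant manifold.} Call a polynomial $J\in\Q[\bg]$ \emph{admissible} if $J(\bar\bg)\equiv\bar J\pmod{\fm^K}$. By Theorem~\ref{thm:decode}, $J_0=\bar J(S,\Xi)$ is admissible. For any admissible $J$ we have $J(\bg^*)=0$, $P(\bg^*)=\nu$, and $P(\bar\bg)\equiv\bar y\pmod{\fm^K}$. Put $Z(\bg)=F(\bg,P(\bg))$. By \eqref{eq:response}, $Z(\gamma)-X\gamma$ lies in $\fm^K$. It is also a polynomial in $\xi$ over $\cO$. So, as functions near $(\nu,0)$,
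\begin{equation}\label{eq:invariant}
 Z(\gamma(s,\xi))=d\gamma\cdot X(s,\xi)+O(|\xi|^K).
\end{equation}
In the same way, $(S,\Xi)\circ\gamma$ is the identity up to $O(|\xi|^K)$. Hence $d\gamma$ is injective at $(\nu,0)$; let $V$ be its image. By \eqref{eq:invariant}, $\bg^*$ is an equilibrium of $Z$, and $dZ(\bg^*)$ maps $V$ into itself. Let $A_\perp$ be the map it induces on $\R^n/V$.

\emph{Step 2: Making $A_\perp$ Hurwitz.} Let $q(s)$ be a common denominator of the coefficients of $\gamma$, with no zero in $[0,1]$. The expressions
\[
 E_i(\bg)=q(S(\bg))\,\big(g_i-\gamma_i(S(\bg),\Xi(\bg))\big),\qquad1\le i\le n,
\]
are rational polynomials with $E_i(\bar\bg)\in\fm^K$. At $\bg^*$ their differentials are the rows of $q(\nu)\big(I-d\gamma\circ d(S,\Xi)\big)$. This map has kernel $V$, so these differentials span all functionals that vanish on $V$.

We have $dZ(\bg^*)=A+\beta\,dP$, where $A=\partial_{\bg}F$ is Hurwitz and $\beta=\partial_yF$, both taken at $(\bg^*,\nu)$. Start with $J=J_0$. Suppose that a left eigenvector of $A_\perp$ annihilates the class of $\beta$. Viewed as a functional on $\mathbb C^n$, it is then a left eigenvector of $A$ with the same eigenvalue. So this eigenvalue has negative real part.

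This is the hypothesis of the Hautus test \cite{Son98}, which says that some real linear feedback through $\beta$ then makes $A_\perp$ Hurwitz. In other words, there is a functional $\phi$ vanishing on $V$ such that $dZ(\bg^*)+\beta\phi$ is Hurwitz on $\R^n/V$. Replacing $J_0$ by the admissible polynomial
\[
 J_1=J_0+\sum_i\kappa_iE_i
\]
adds $\nu(1-\nu)\sum_i\kappa_i\,dE_i$ to $dP$. With rational $\kappa_i$ this can be made arbitrarily close to $\phi$. We fix the $\kappa_i$ so that $A_\perp$ is Hurwitz.

\emph{Step 3: Making $|J|<1$.} Let $\operatorname{clip}(x)$ be the point of $[-\frac12,\frac12]$ nearest to $x$. The function $(\operatorname{clip}(x)-x)/x^K$ vanishes near $0$ and is continuous. Approximate it by a rational polynomial $\chi$ on the compact set $J_1([0,1]^n)$, so closely that $|x+x^K\chi(x)|<1$ there. Put
\[
 J=J_1+J_1^K\,\chi(J_1).
\]
Since $J_1(\bar\bg)\in\fm$, this $J$ is admissible. It has the same differential as $J_1$ at $\bg^*$, so $A_\perp$ is unchanged.

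\emph{Step 4: Convergence.} Near $\bg^*$ use coordinates $\bg=\gamma(s,\xi)+\eta$, where $\eta$ ranges over a complement of $V$. Choose an inner product with $\langle\eta,A_\perp\eta\rangle\le-3\kappa|\eta|^2$, where $\kappa>0$. By \eqref{eq:invariant}, there are a neighborhood of $\bg^*$ and a constant $C_0$ such that, in this neighborhood, solutions of \eqref{eq:loop} satisfy
\begin{align}
 |(s,\xi)'-X(s,\xi)|&\le C_0\big(|\eta|+|\xi|^K+|f|\big),\label{eq:along}\\
 |\eta|'&\le-2\kappa|\eta|+C_0\big(|\xi|^K+|f|\big)\qquad\text{when }\eta\neq0.\label{eq:across}
\end{align}
Fix $C_1>C_0(R'+1)/\kappa$. Apply Theorem~\ref{thm:osc} with $C=C_0(C_1+2)$ and with a small $\eps'\le\kappa$ in place of $\eps$. Let $\bg^0$ be the initial point it provides, with $\eta=0$, and let $\delta=c/2$.

Consider the solution while it stays in the neighborhood and satisfies
\[
 |\eta|\le C_1\omega\qquad\text{and}\qquad\delta(1+t)^{-2}\le\omega .
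\]
Since $\omega\le|\xi|^K$ always holds, the right side of \eqref{eq:along} is at most $C|\xi|^K$. So the bounds \eqref{eq:osc} apply. They keep the second inequality strict. If equality held in the first, then \eqref{eq:across} and \eqref{eq:osc} would give
\[
 (|\eta|-C_1\omega)'\le\big(-2\kappa C_1+C_0(R'+1)+\kappa C_1\big)\,\omega<0,
\]
which is impossible at a first time of equality. Finally, if $\eps'$ is small enough, then \eqref{eq:osc} and $|\eta|\le C_1\omega$ keep $\bg$ inside the neighborhood and within $\eps$ of $\bg^*$.

So all these conditions persist. If $f$ is defined for all $t\geq0$, Theorem~\ref{thm:osc} gives $(s,\xi)\to(\nu,0)$. Then $\omega\to0$ and $\eta\to0$, so $\bg\to\bg^*$.
\end{proof}

\subsection{Stage 5: Conversion to a Passive Protocol}

\begin{construction}\label{con:protocol}
The polynomial $\varphi=(1+J)/2$ takes values in $(0,1)$ on $[0,1]^n$. By Operation~\ref{op:bernstein}, it has rational Bernstein coefficients $\varphi_{\mathbf j}\in(0,1)$ for some $l$. Let $k$ be a common denominator of these coefficients. The state of an agent is the juxtaposition of
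\begin{itemize}
\item two \emph{leading} copies of the bank;
\item for each $i\in\{1,\dots,n\}$, a group of $l$ further copies of the bank;
\item a die with faces $1,\dots,k$, rolled again at rate one whatever is observed.
\end{itemize}
Let $j_i$ count the copies in group $i$ for which the event with probability $g_i$ holds. If the $a$-bits of the two leading copies agree, the agent shows the color they store. Otherwise it is black exactly when the die shows at most $k\varphi_{\mathbf j}$. By Operation~\ref{op:color}, this is a passive protocol, up to the unit of time.
\end{construction}

Call a distribution \emph{factorized with mean $\bg$} if all components are independent, every bank has mean vector $\bg$, and the die is uniform. Then the $j_i$ are independent binomial variables, so the black fraction is
\begin{equation}\label{eq:display}
 a^2+2a(1-a)\varphi(\bg)=a+a(1-a)J(\bg)=P(\bg).
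\end{equation}

\begin{theorem}\label{thm:protocol}
The protocol of Construction~\ref{con:protocol} robustly computes $\nu$.
\end{theorem}
\begin{proof}
The rate matrix $G(\nu)$ is irreducible by Operation~\ref{op:product}. So there are an inner product on zero-sum vectors and constants $\kappa,\eps_0>0$ such that
\[
 \langle\bd,\bd\,G(y)\rangle\le-\kappa|\bd|^2\quad\text{and}\quad0<y<1\qquad\text{whenever }|y-\nu|\le\eps_0 .
\]
Take $\bg^0$ and $\delta$ from Theorem~\ref{thm:loop}, with $\eps$ so small that two things hold. First, $|P-\nu|\le\eps_0/2$ within distance $\eps$ of $\bg^*$. Second, $\bg^0$ is the mean vector of a distribution of the bank with full support. The latter is possible because at $\bg^*$ all echo means equal $\nu$ and all divider states have positive probability. Let $\bx^0$ be a factorized distribution with mean $\bg^0$ and full support.

Let $\bx$ solve $\bx'=\bx G(y)+\bff$ with $y=\bx\bone$. Suppose that $|\bx(0)-\bx^0|<\delta'$ and $|\bff(t)|\le\delta'(1+t)^{-2}$, where $\delta'$ is small. Using this same function $y(t)$, let $\hat\bx$ solve the linear equation
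\[
 \hat\bx'=\hat\bx\,G(y(t)),\qquad\hat\bx(0)=\bx^0 .
\]
Consider the times up to the first one, if any, at which $|y-\nu|=\eps_0$. By Operation~\ref{op:product}, $\hat\bx$ remains factorized, and its mean satisfies $\bg'=F(\bg,y)$. The difference $\bd=\bx-\hat\bx$ has sum zero and obeys $\bd'=\bd\,G(y)+\bff$. Hence
\[
 |\bd(t)|\le\delta'e^{-\kappa t}+\delta'\int_0^te^{-\kappa(t-t')}(1+t')^{-2}\,dt'=O\big(\delta'(1+t)^{-2}\big).
\]
By \eqref{eq:display}, $y=P(\bg)+f$ with the continuous function $f=\bd\bone$. For small $\delta'$ we have $|f|\le\min(\delta,\eps_0/4)(1+t)^{-2}$. Theorem~\ref{thm:loop} now gives $|y-\nu|\le\frac34\eps_0$, so the value $\eps_0$ is never reached. Thus $\bx$ stays bounded and exists for all time, $\bg\to\bg^*$, and $y\to P(\bg^*)=\nu$. Take $\mathcal U$ to be the ball of radius $\delta'$ about $\bx^0$.
\end{proof}

\begin{main-theorem}
A number in $[0,1]$ is GPAC-computable if and only if a passive protocol computes it, if and only if a passive protocol robustly computes it.
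\end{main-theorem}
\begin{proof}
Theorem~\ref{thm:protocol} shows that (i) implies (iii). An open set of distributions contains a rational one, so (iii) implies (ii). Equation~\eqref{eq:balance}, with $y$ as an additional variable, is a bounded GPAC, so (ii) implies (i).
\end{proof}

\begin{corollary}
Every polynomial-time computable number in $[0,1]$ is robustly computed by a passive protocol. This includes the algebraic numbers in $[0,1]$, $\pi/4$, $1/e$, Euler's $\gamma$, and Catalan's constant.
\end{corollary}
\begin{proof}
These numbers are GPAC-computable \cite{BGP17,CH26a,HH22}.
\end{proof}

We turn to finite populations. In a \emph{growing} population, each agent makes observations at rate one as before, sampling from all current agents including itself. In addition, each agent splits at rate one into two agents in its current state.

\begin{corollary}\label{cor:growing}
For every GPAC-computable $\nu\in[0,1]$ there are a passive protocol and a rational distribution $\bx^0$ with the following property. Start a growing population with $N$ agents whose proportions are $\bx^0+O(1/N)$. Then with probability $1-O(1/N)$, the fraction of black agents converges to $\nu$ as $t\to\infty$.
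\end{corollary}
\begin{proof}
Take a protocol that robustly computes $\nu$, and a rational $\bx^0\in\mathcal U$. Let $N(t)$ be the population size and $\mathbf X(t)$ the vector of proportions. Splitting does not change $\mathbf X$ on average, so
\[
 \mathbf X(t)=\mathbf X(0)+\int_0^t\mathbf X\,G(\mathbf X\bone)\,dt'+\mathbf M(t),
\]
where $\mathbf M$ is a martingale with entries summing to zero. Jumps have size $O(1/N(t))$ and occur at rate at most $2N(t)$. The generator of the size process sends the function $1/(k-1)$ to its negative, so
\[
 \mathbb E\,\frac1{N(t)}\le\mathbb E\,\frac1{N(t)-1}=\frac{e^{-t}}{N-1}.
\]
Hence $\mathbf M$ is bounded in $L^2$ and has a limit $\mathbf M(\infty)$. Doob's inequality gives
\[
 \mathbb E\sup_{t\geq k}|\mathbf M(\infty)-\mathbf M(t)|^2=O(e^{-k}/N)\qquad(k=0,1,2,\dots).
\]
Fix a small $\delta'>0$. By Markov's inequality and a union bound over $k$, with probability $1-O(1/N)$ we have $|\mathbf M(\infty)-\mathbf M(t)|\le\delta'(1+t)^{-2}$ for all $t$.

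On this event, the path $\bx(t)=\mathbf X(t)+\mathbf M(\infty)-\mathbf M(t)$ is absolutely continuous, and it starts in $\mathcal U$ when $N$ is large. Its derivative is $\mathbf X\,G(\mathbf X\bone)$, so it solves \eqref{eq:forced} with $|\bff|=O(\delta'(1+t)^{-2})$. Therefore $\bx\bone\to\nu$. Since $\bx-\mathbf X\to0$, also $\mathbf X\bone\to\nu$.
\end{proof}

\begin{remark}\label{rem:rate}
By \eqref{eq:decay}, the time $\tau$ of the restarting GPAC is $\frac1D\log t+O(1)$. If the input GPAC converges exponentially, the estimates of Stage 1 therefore give $|y(t)-\nu|=O(t^{-c})$ for some $c>0$.
\end{remark}

\section{Conclusion and Discussion}\label{sec:conclusion}
We have answered the question of Huang and Huls with respect to communication. Agents that see nothing of each other compute the rationals, and agents that see only each other's output bit already compute every GPAC-computable number in $[0,1]$. The weakness of the black-and-white urn comes from its lack of memory. Moreover, the dependence on exact initial proportions can be removed, and the computation survives the fluctuations of a growing finite population.

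The construction pays for this in time. By Remark~\ref{rem:rate}, it turns exponential convergence into polynomial convergence. Which numbers can a passive protocol compute at an exponential rate? Lemma~\ref{lem:forget} shows that this class contains all transcendental numbers within reach of forgetful agents.

Our agents use private coins. The derandomization of \cite{BFK12} does not preserve passive communication, and we do not know whether deterministic automata suffice. We have also made no attempt to keep the number of states small.

Finally, our open set of initial configurations is small and lies near the limit. Can a passive protocol compute the same numbers from almost every initial configuration?

\end{document}
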